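# The spectrum of group divisible designs with block size four and type $g^u m^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the necessary conditions for a 4-GDD of type $g^um^1$ are sufficient for all $g$, $u\ge 4$ and $m>0$, with the single known exception of type $2^65^1$. Previously there were undecided cases for infinitely many $g$ in each nonzero residue class modulo 6. The proof combines published results with three recursive constructions and a few small designs that can be checked by hand.

## 1. Introduction

A *$K$-GDD* is a set of points, partitioned into *groups*, together with a family of *blocks* whose sizes lie in $K$. Two points from different groups lie in exactly one block, and two points from the same group lie in none. Its *type* lists the group sizes in exponential notation. A TD$(k,n)$ is a $k$-GDD of type $n^k$. A *parallel class* is a set of blocks that partitions the points.

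In this paper *design* means 4-GDD. In a design of type $g^um^1$, the $u$ groups of size $g$ are the *main groups* and the other group is the *special group*. Type $g^u0^1$ means $g^u$.

Let $g,m\ge1$ and $u\ge4$. The well-known necessary conditions for a design of type $g^um^1$ are
$$m\le \frac{g(u-1)}2,\qquad gu\equiv g(u-1)+m\equiv0 \pmod 3,\qquad g^2u(u-1)+2gum\equiv0\pmod{12}.\tag{1}$$
We call $(g,u,m)$ *admissible* if (1) holds.

For block size three, the corresponding problem was solved in 1992 by Colbourn, Hoffman and Rees [6]. Block size four has been studied by Ge, Ling, Rees, Zhu, Schuster, Wei, Forbes and Forbes, among others [7, 8, 10–13, 17, 18]. To our knowledge, the best previous results are those of Forbes in the next two theorems. The problem is recorded as still open in [1].

**Theorem A** ([7, Theorem 1.2], building on [10, 18] and restated as [8, Theorem 1.1]; see [3] for $m=g$). *There is no design of type $2^65^1$. For every other admissible triple a design exists, except possibly in the following cases.*

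* *(a) $g\equiv9\pmod{12}$, $g\ge141$, $u=8$ and $3g<m<(7g-21)/2$.*
* *(b) $g\equiv1,5\pmod 6$, $g\ge37$, and one of: $u=9$; $u\in\{12,15,21,24,27,33,39,51\}$ and $m<g$; $u=24$ and $m>10g$.*
* *(c) $g\equiv2,4\pmod6$, $g\ge14$, $g\ne16$, and one of: $u\in\{6,9\}$; $u\in\{12,15,18,21,27\}$ and $m<g$.*

For $u=8$ and $u=24$, the statement in [7] settles some further cases, which we do not need.

**Theorem B** ([8, Theorem 1.2]). *Let $g=2^tq$ with $t\ge0$ and $q\in\{1,5,7,11,13,17,19,23,25,29,31\}$, or let $g=2^tq^s$ with $s,t\ge1$ and $q\in\{19,23,25,29,31\}$. Then a design exists for every admissible $(g,u,m)\ne(2,6,5)$, except possibly for*

* *$56^9m^1$ with $m\in\{206,209,215,218,221\}$;*
* *$80^9m^1$ with $m\in\{299,311,317\}$;*
* *$112^9m^1$ with $m\in\{433,439,445\}$.*

We remove all restrictions on $g$ and all possible exceptions.

**Theorem 1.** *Let $g,m\ge1$ and $u\ge4$. A 4-GDD of type $g^um^1$ exists if and only if (1) holds and $(g,u,m)\neq(2,6,5)$.*

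Section 3 treats $m$ up to about $g$ when $u\ge9$, and very small $m$ when $u=6$. Section 4 gives a construction that reaches large $m$ without requiring $g$ to factorise. Section 5 treats large $m$ for $u=6$, where the missing design $2^65^1$ obstructs the usual product. Section 6 assembles the proof.

## 2. Preliminaries

Besides Theorems A and B, we use the following published results.

* **(F1)** [3] For $u\ge5$, a design of type $g^u$ exists if $g(u-1)\equiv0\pmod3$ and $g^2u(u-1)\equiv0\pmod{12}$. This supplies every ingredient of type $g^u0^1$ below, since each has either $6\mid g$, or $3\mid g$ and $u=9$.
* **(F2)** [2] A TD$(k,t)$ exists if $t\ge k-1$ is a prime power. A TD$(4,n)$ exists for $n\ne2,6$. A TD$(7,n)$ exists for $n\ge35$, $n\notin\{38,46,60\}$. Deleting a group of a TD$(k+1,n)$ gives a TD$(k,n)$ whose blocks fall into $n$ parallel classes.
* **(F3)** [15] For odd $v$ there is a Kirkman triple system on $3v$ points, that is, a 3-GDD of type $1^{3v}$ whose blocks fall into $(3v-1)/2$ parallel classes.
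* **(F4)** There are designs of types $2^88^2$ [8, Lemma 2.1] and $4^57^110^1$ [9, Lemma 2.1].

A *$v\times u$ grid of weight $a$* is an array of disjoint cells, each containing $a$ points. Two points are *separated* if they lie in different rows and in different columns. The existence theorem for double (or holey) GDDs includes the following.

* **(F5)** [5, 14] Let $u,v\ge4$, $v\equiv1\pmod3$ and $(a,u)\ne(1,6)$. The $v\times u$ grid of weight $a$ carries a family of 4-sets that covers each separated pair exactly once and covers no other pair.

We also need a resolvable analogue for three rows.

**Lemma 2.** *Let $u\ge6$. Put $\alpha=2$ if $u=6$, and $\alpha=1$ otherwise. The $3\times u$ grid of weight $\alpha$ carries $\alpha(u-1)$ parallel classes of triples that together cover each separated pair exactly once and cover no other pair.*

*Proof.* For $u>6$, take a TD$(3,u)$ with $u$ parallel classes and use the blocks of one class as the columns.

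For $u=6$, take the points $\{1,2,3\}\times\mathbb Z_{12}$, with the column given by the second coordinate modulo 6. Each of the three rows below lists $\mathbb Z_{12}\setminus\{0,6\}$:
$$\begin{array}{c|cccccccccc}
x&1&2&3&4&5&7&8&9&10&11\\
y&5&4&11&7&3&2&1&10&9&8\\
y-x&4&2&8&3&10&7&5&1&11&9
\end{array}$$
For each of the ten pairs $(x,y)$, take the class of triples $\{(1,i),(2,i+x),(3,i+y)\}$, $i\in\mathbb Z_{12}$. ∎

To *extend* a parallel class of triples is to adjoin one new point to all of its triples. To *inflate* a design by $v$ is to replace each point $p$ by $\{p\}\times\mathbb Z_v$ and each block by a TD$(4,v)$.

When $3\mid u$, conditions (1) are equivalent to
$$m\le g(u-1)/2,\qquad m\equiv g\pmod 3,\qquad \tbinom u2+um\text{ is even if $g$ is odd}.\tag{2}$$
When $u=8$, they say that $3\mid g$, $3\mid m$ and $m\le7g/2$.

For each fixed $u$ we prove Theorem 1 by induction on $g$. We write **(IH)** for the hypothesis that the theorem holds for this $u$ and all main group sizes smaller than $g$.

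## 3. Small special groups

The case $j=0$ of the next lemma is due to Ge, Rees and Zhu [13]. The additional step is to convert $j$ points of one group of the master design into special points. This changes the residue of $g$ modulo 3, so we can use master designs whose group sizes are multiples of 3.

**Lemma 3.** *Let $u$ and $\alpha$ be as in Lemma 2. Suppose there is a design with group sizes $v_1,\dots,v_r,\,w+j$, where $w\ge1$ and $j\ge0$. Let $m=m_0+j\alpha(u-1)$ with $m_0\ge0$. Suppose there are designs of types $(\alpha v_i)^um_0^1$ for $1\le i\le r$, and of type $(\alpha w)^um^1$. Then there is a design of type $g^um^1$ with $g=\alpha(v_1+\dots+v_r+w)$.*

*Proof.* Let the groups of the master design be $V_1,\dots,V_r$ and $W\cup J$, with $|W|=w$ and $|J|=j$. Form a grid of weight $\alpha$ with $u$ columns and with rows indexed by $V_1\cup\dots\cup V_r\cup W$. Its columns are the main groups. The special group is a disjoint union $M=M_0\cup\bigcup_{c\in J}M_c$, where $|M_0|=m_0$ and $|M_c|=\alpha(u-1)$. Take the following blocks.

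1. For each master block disjoint from $J$, apply (F5) to its four rows.
2. For each master block containing a point $c\in J$, apply Lemma 2 to its other three rows. Extend the parallel classes by the points of $M_c$.
3. On the rows indexed by $V_i$, together with $M_0$, put a design of type $(\alpha v_i)^um_0^1$.
4. On the rows indexed by $W$, together with $M$, put a design of type $(\alpha w)^um^1$.

Consider two grid points in different columns. If their rows belong to the same one of $V_1,\dots,V_r,W$, the pair is covered once in step 3 or 4. Otherwise their rows lie in a unique master block, and the pair is covered once in step 1 or 2.

A grid point and a point of $M_0$ are covered once in step 3 or 4. Finally, consider a grid point in row $p$ and a point of $M_c$. If $p\in W$, the pair is covered only in step 4. Otherwise it is covered once in step 2, by way of the unique master block through $p$ and $c$. ∎

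**Proposition 4.** *Let $(g,u,m)$ be admissible with $3\nmid g$, so that $3\mid u$, and assume (IH). With $\alpha$ as in Lemma 2, put*
$$n=\frac g\alpha,\qquad y=\frac{m}{\alpha(u-1)},$$
*and suppose $n\ge35$. A design of type $g^um^1$ exists in each of these cases:*

* *(i) $y\le(n-18)/8$;*
* *(ii) $n\in\{37,41,43\}$ and $y\le7/2$;*
* *(iii) $n\in\{47,49,53,55\}$ and $y<5$;*
* *(iv) $n=70$ and $y<8$.*

*Proof.* By (2), $g$ is even when $u=6$, so $n$ is an integer. Conditions (2) and (IH) give the following.

$(*)$ Suppose $2\le v<n$, $v\ge2y$, $v\equiv n\pmod3$, and $v$ is odd only if $n$ is odd. Then a design of type $(\alpha v)^um^1$ exists.

Let $j$ be the greatest integer with $j\le y$ and $j\equiv-n\pmod3$. Note that $j\neq0$.

*Case $j<0$.* Either $n\equiv2\pmod 3$ and $y<1$, or $n\equiv1\pmod3$ and $y<2$. Choose a master design on $n$ points as follows.

* If $n\equiv2\pmod3$, use type $2^{3r}c^1$ with $c\in\{2,5\}$ and $c\equiv n\pmod6$. Here $r\ge5$.
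* If $n\equiv1\pmod3$ and $n\ge40$, use type $4^{3r}c^1$ with $c\in\{4,7,10,13\}$ and $c\equiv n\pmod{12}$. Here $r\ge3$.
* If $n=37$, use type $4^57^110^1$.

These exist by Theorem A and (F4). Each group size satisfies $(*)$, so Lemma 3 applies with no converted points.

*Case $j>0$.* Let $w$ be the least integer with $w\ge2y$ and $w\equiv n\pmod6$. We claim that
$$3w+2j<n.\tag{3}$$
In case (i) we have $3w+2j<3(2y+6)+2y\le n$. In the other cases, (3) follows from this table.

| $n$ | 37, 43 | 41 | 47, 53 | 49, 55 | 70 |
|---|---|---|---|---|---|
| $w\le$ | 7 | 11 | 11 | 13 | 16 |
| $j\le$ | 2 | 1 | 4 | 2 | 5 |
| $3w+2j\le$ | 25 | 35 | 41 | 43 | 58 |

Since $3w+2j\equiv n\pmod6$, inequality (3) gives $3w+2j\le n-6$. With $r=(n-w)/6$, this says $w+j\le3(r-1)$. Also $3\mid w+j$, and $r>n/9>3$. Hence Theorem A provides a master design of type $6^r(w+j)^1$.

Put $m_0=m-j\alpha(u-1)$. Then $m_0\equiv\alpha(n+j)\equiv0\pmod3$ and $0\le m_0<3\alpha(u-1)$. So a design of type $(6\alpha)^um_0^1$ exists by Theorem A or (F1). A design of type $(\alpha w)^um^1$ exists by $(*)$. Now apply Lemma 3. ∎

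## 4. A Wilson-type construction

A *subdesign of type $a^ub^1$* is a set of points that meets each main group in $a$ points and the special group in $b$ points, such that the blocks contained in it form a design on it.

**Lemma 5.** *Suppose there is a design of type $a^ub^1$.*

* *(i) For $v\ne2,6$ there is a design of type $(av)^u(bv)^1$ with a subdesign of type $a^ub^1$. If $v=1$ or $v\ge4$ is a prime power, it can be chosen so that its points are partitioned into $v$ such subdesigns.*
* *(ii) If $v\equiv1\pmod3$, $v\ge4$ and $(a,u)\ne(1,6)$, there is a design of type $(av)^ub^1$ with a subdesign of type $a^ub^1$.*

*Proof.* (i) Inflate by $v$, using a TD$(4,v)$ labelled so that $(0,0,0,0)$ is a block. For the second statement, use a TD$(4,v)$ with a parallel class, labelled $(i,i,i,i)$, $i\in\mathbb Z_v$.

(ii) Apply (F5) to a $v\times u$ grid of weight $a$. Add $b$ new points, and put the given design on each row together with these points. ∎

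**Lemma 6.** *For $k\ge1$ there is a design of type $(6k+3)^8(21k+9)^1$ with a subdesign of type $3^89^1$.*

*Proof.* Index the rows of a $(6k+3)\times8$ grid of weight 1 by the points of a Kirkman triple system. This system has $3k+1$ parallel classes. Applying Lemma 2 to each triple of the first $3k$ classes gives $21k$ parallel classes on the whole grid. Extend them all.

Add nine more special points. For each triple of the last class, put a design of type $3^89^1$ (Theorem A) on its three rows together with these nine points. ∎

The next lemma adapts Wilson's construction for orthogonal Latin squares [19], in the weighted form of Brouwer and van Rees [4]. Its essential feature is that **no subdesign is required for the index $i=0$**. We can therefore vary $d_0$ freely using (IH), and need only two possible values for the other $d_i$.

**Lemma 7.** *Let $t\ge u+1$ be a prime power. Let $x\le t$, where $x=1$ or $x\ge4$ is a prime power. Suppose there is a design of type $a^ub^1$. Let $d_0,\dots,d_{t-1}\ge0$, and suppose that for each $i$ there are designs of types*
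$$h^ud_i^1\quad\text{and}\quad(h+a)^u(d_i+b)^1,$$
*where for $i\ge1$ the second has a subdesign of type $a^ub^1$. Then there is a design of type*
$$(ht+ax)^u\,(d_0+\dots+d_{t-1}+bx)^1 .$$

*Proof.* Take a TD$(u+2,t)$ with groups $X_1,\dots,X_u$, $Y=\{y_0,\dots,y_{t-1}\}$ and $Z$. Choose $Z'\subseteq Z$ with $|Z'|=x$. Replace the points of the TD by disjoint sets as follows.

* Each point of $X_\ell$ becomes $h$ points of the $\ell$th main group.
* The point $y_i$ becomes $d_i$ special points.
* Each $z\in Z'$ becomes a set $S_z$ consisting of $a$ points in each main group and $b$ special points.
* Each point of $Z\setminus Z'$ becomes the empty set.

For a block $T$ of the TD, let $T^*$ be the union of the sets replacing its points. Let $y_i$ be the point of $T$ in $Y$.

1. If $T$ misses $Z'$, put a design of type $h^ud_i^1$ on $T^*$.
2. If $T$ contains $z\in Z'$ and $i\ge1$, put a design of type $(h+a)^u(d_i+b)^1$ on $T^*$ with its subdesign on $S_z$. Delete the blocks of that subdesign.
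3. If $T$ contains $z\in Z'$ and $i=0$, put a design of type $(h+a)^u(d_0+b)^1$ on $T^*$, and delete nothing.

Finally:

4. On $\bigcup_{z\in Z'}S_z$, put a design of type $(ax)^u(bx)^1$ in which every $S_z$ is a subdesign, using Lemma 5(i). Delete the blocks of these subdesigns.

Consider two points in different groups of the new design. If they come from different groups of the TD, they lie in a unique $T^*$ and are covered there exactly once. Otherwise both come from $Z'$. If they lie in different sets $S_z$, they are covered exactly once in step 4. If they lie in the same $S_z$, they are covered exactly once in step 3, by way of the unique block through $z$ and $y_0$. ∎

To choose the parameters we use an elementary fact.

**Lemma 8.** *Every $n\ge37$ with $3\nmid n$ can be written as $n=3kt+x$, where $k\ge1$, $t\ge11$ is a prime power and $x\in\{1,4,5,7,8,11\}$. Moreover, we can arrange $4x+12\le n$ unless $n\in\{41,50\}$. For $n=41$ we can take $x=8$.*

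*Proof.* Let $n\ge56$, and let $x$ run over $\{1,4,7\}$ or $\{5,8,11\}$ according to the residue of $n$ modulo 3. Then $(n-x)/3$ runs over three consecutive integers, each at least 15. Either one of them is 16, or their least common multiple is at least $17\cdot18\cdot19/2>2520$. So one of them does not divide $2520=\operatorname{lcm}(1,\dots,10)$, and therefore has a prime power divisor $t\ge11$. Also $4x+12\le56\le n$.

For $n<56$, take $k=1$ and
$$\begin{array}{c|ccccccccccccc}
n&37&38&40&41&43&44&46&47&49&50&52&53&55\\\hline
t&11&11&13&11&13&13&13&13&16&13&17&16&17\\
x&4&5&1&8&4&5&7&8&1&11&1&5&4
\end{array}$$
∎

## 5. Large special groups when $u=6$

Since no design of type $2^65^1$ exists, the triples of a 3-GDD of type $2^6$ cannot be partitioned into parallel classes. However, two or three such GDDs can be resolved *jointly*, and this is enough for a product construction. The idea of obtaining resolvable products from non-resolvable ingredients goes back to Rees [16].

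**Lemma 9.** *For $c=2$ and $c=3$ there are $c$ 3-GDDs of type $2^6$, with the same points and groups, whose triples, counted with multiplicity, can be partitioned into $5c$ parallel classes.*

*Proof.* The points are $p_i,q_i,r_i,s_i$ for $i\in\mathbb Z_3$. The groups are $\{p_i,q_i\}$ and $\{r_i,s_i\}$. Put $P=p_0p_1p_2$, $Q=q_0q_1q_2$ and $R=r_0r_1r_2$. For a triple $T$, let $T+e$ be the triple obtained by adding $e$ to all subscripts, and let $[T]=\{T,T+1,T+2\}$.

Each row below defines a GDD consisting of two fixed triples and six orbits. The base triples in row $A$ are called $A_1,\dots,A_6$, and similarly for rows $B$ and $C$.
$$\begin{array}{c|c|cccccc}
&\text{fixed}&1&2&3&4&5&6\\\hline
A&P,R&q_0q_1r_0&q_0s_1s_2&p_0r_1s_0&p_0r_0s_1&p_0q_2s_2&p_0q_1r_2\\
B&Q,R&p_0p_2r_2&p_0s_0s_1&q_0r_1s_2&q_0r_2s_1&p_1q_0s_0&p_2q_0r_0\\
C&P,R&q_0q_1r_1&q_0s_0s_2&p_0r_2s_1&p_0r_1s_2&p_0q_2s_0&p_0q_1r_0
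\end{array}$$
In each row, the pairs of points with the same letter are covered once. The subscript differences for the letter pairs $pq$ and $rs$ are $1,2$. Those for $pr$, $ps$, $qr$ and $qs$ are $0,1,2$. So each row is a 3-GDD of type $2^6$.

The following four sets are parallel classes:
$$\begin{aligned}
\Pi_1&=\{A_1,\,A_2+2,\,A_4+1,\,B_1\}&&=\{q_0q_1r_0,\ q_2s_0s_1,\ p_1r_1s_2,\ p_0p_2r_2\},\\
\Pi_2&=\{A_6+2,\,B_2,\,B_4+1,\,B_6+2\}&&=\{p_2q_0r_1,\ p_0s_0s_1,\ q_1r_0s_2,\ p_1q_2r_2\},\\
\Pi_3&=\{A_6+1,\,C_2+1,\,C_4,\,C_6+2\}&&=\{p_1q_2r_0,\ q_1s_0s_1,\ p_0r_1s_2,\ p_2q_0r_2\},\\
\Pi_4&=\{A_3,\,B_2+1,\,B_6,\,C_1+1\}&&=\{p_0r_1s_0,\ p_1s_1s_2,\ p_2q_0r_0,\ q_1q_2r_2\}.
\end{aligned}$$

The triples of $A$ and $B$ are partitioned by the six translates of $\Pi_1,\Pi_2$ and the four classes
$$\{P\}\cup[B_3],\quad\{Q\}\cup[A_3],\quad\{R\}\cup[A_5],\quad\{R\}\cup[B_5].$$
The triples of $A$, $B$ and $C$ are partitioned by the nine translates of $\Pi_1,\Pi_3,\Pi_4$ and the six classes
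$$\{P\}\cup[B_3],\quad\{P\}\cup[B_4],\quad\{Q\}\cup[C_3],\quad\{R\}\cup[A_5],\quad\{R\}\cup[B_5],\quad\{R\}\cup[C_5].$$
∎

**Proposition 10.** *If a TD$(7,n)$ exists, then a design of type $(2n)^6(2n+3s)^1$ exists for $2\le s\le n$.*

*Proof.* Fix a 12-set $X$ with six groups of size 2, and let $\gamma(p)\in\{1,\dots,6\}$ be the index of the group containing $p$. We choose $\{3,4\}$-GDDs $D_1,\dots,D_n$ on $X$ with these groups.

Write $s$ as a sum of 2s and 3s, and obtain $D_1,\dots,D_s$ from Lemma 9. For each remaining $D_\ell$, delete one group from a design of type $2^7$, which exists by (F1). The triples so formed make up two parallel classes. Thus the triples of all the $D_\ell$ together fall into $5s+2(n-s)=2n+3s$ parallel classes of $X$.

Take a TD$(6,n)$ with parallel classes $\mathcal R_1,\dots,\mathcal R_n$, and write its blocks as vectors $\tau\in\mathbb Z_n^6$. On $X\times\mathbb Z_n$, take the blocks
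$$E_\tau=\{(p,\tau_{\gamma(p)}):p\in E\},\qquad 1\le\ell\le n,\quad E\text{ a block of }D_\ell,\quad\tau\in\mathcal R_\ell .$$
Two points $(p,i)$ and $(p',i')$ with $\gamma(p)\ne\gamma(p')$ determine $\tau$, hence $\ell$, and hence $E$. So these blocks form a $\{3,4\}$-GDD of type $(2n)^6$.

For fixed $\ell$ and $E$, the blocks $E_\tau$ with $\tau\in\mathcal R_\ell$ partition $E\times\mathbb Z_n$. Each of the $2n+3s$ parallel classes of $X$ therefore lifts to a parallel class of $X\times\mathbb Z_n$, and the lifted classes partition the triples. Extend them all. ∎

## 6. Proof of Theorem 1

Let $(g,u,m)$ be an admissible triple listed in (a), (b) or (c) of Theorem A, and assume (IH). In case (c), Theorem B allows us to assume one of the following:

* $g\ge70$ and $g\notin\{76,92,100\}$;
* $g=56$, $u=9$ and $m\ge206$.

The subsections below cover all these triples.

### 6.1. The case $u=8$

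Here $g=3n$ with $n\ge47$ odd, and $3g<m<(7g-21)/2$.

We first write $n=2kt+x$, where $t\ge9$ is a prime power and $x\in\{1,5,7\}$. For $n=47$, use $47=2\cdot23+1$. For $n\ge49$, the consecutive integers $(n-7)/2$ and $(n-5)/2$ are at least 21. If both divided $840=\operatorname{lcm}(1,\dots,8)$, so would their product, and both would be at most 29. But the divisors of 840 between 21 and 29 are 21, 24 and 28. So one of the two integers has a prime power divisor $t\ge9$.

Apply Lemma 7 with $a=3$, $b=9$ and $h=6k$. For $i\ge1$ we may take $d_i=18k$, by Lemma 5(i) with $v=2k+1$, or $d_i=21k$, by Lemma 6. By (IH) and (F1), designs of types $h^8d^1$ and $(h+3)^8(d+9)^1$ exist for all $d\in\{0,3,\dots,21k\}$, so $d_0$ may be any of these values.

Hence $\sum d_i$ can be any multiple of 3 from $18kt$ to $21kt$. We obtain every admissible $m$ with
$$3g=18kt+9x\ \le\ m\ \le\ 21kt+9x=(7g-3x)/2 .$$
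Since $x\le7$, this proves Theorem 1 for $u=8$.

### 6.2. The case $u=24$, $m>10g$

We use the standard filling argument, as in [7]. By §6.1 there is a design of type $(3g)^8(m-g)^1$. Add $g$ new special points. Split each main group into three groups of size $g$, and put a TD$(4,g)$ on these three groups together with the new points. The result has type $g^{24}m^1$.

### 6.3. The case $u\ge12$, $m<g$

Here $3\nmid g$ and $m\le g-3$. In Proposition 4 we have $n=g$ and $y\le(g-3)/11$.

If $g\ge58$, then $(g-3)/11\le(g-18)/8$, so part (i) applies. Otherwise $g\in\{37,41,43,47,49,53,55\}$. For the last four values, $y\le52/11<5$, so part (iii) applies. For the first three, $y\le7/2$ and part (ii) applies, unless $(g,u,m)=(43,12,40)$.

For this last triple, apply Lemma 3 to a TD$(4,11)$ with $w=10$, $j=1$ and $m_0=29$. The required designs of types $11^{12}29^1$ and $10^{12}40^1$ exist by Theorem A.

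### 6.4. The case $u=9$, $g\notin\{56,70\}$

Put $a=1$ if $g$ is odd and $a=2$ if $g$ is even. Let $n=g/a\ge37$ and $\delta=6/a$. By (2), the admissible values are the positive $m\le4g$ with $m\equiv4g\pmod\delta$.

Write $n=3kt+x$ as in Lemma 8, and apply Lemma 7 with this $a$, with $b=4a$ and with $h=3ak$. Designs of types $1^94^1$ and $2^98^1$ exist by Theorem A. By Lemma 5 with $v=3k+1$, each $d_i$ with $i\ge1$ may be $0$ or $4h$. By (IH) and (F1), designs of types $h^9d^1$ and $(h+a)^9(d+4a)^1$ exist for all $d\in\{0,\delta,2\delta,\dots,4h\}$, so $d_0$ may be any of these values. We obtain every admissible $m$ with
$$4ax\le m\le4ht+4ax=4g .$$

It remains to treat $m\le4ax-\delta$.

* If $4x+12\le n$, then $m\le g-12a-\delta\le g-18$, and Proposition 4(i) applies.
* If $g=41$, then $m\le26$, and Proposition 4(ii) applies.
* If $g=82$, then $m\le61<g-18$, and Proposition 4(i) applies.

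The only other possibility in Lemma 8 is $n=50$. This gives $g=100$, which was excluded above.

### 6.5. The case $u=9$, $g\in\{56,70\}$

Write $g=14v$ with $v\in\{4,5\}$. In a design of type $1^94^1$, all twelve blocks meet the special group $M$. Inflate this design by $v$, using a TD$(4,v)$ whose last coordinate corresponds to the point of $M$, labelled so that $(i,i,i,0)$ is a block for every $i$.

The result contains $v$ subdesigns of type $1^94^1$. They partition the points of the main groups, and all have special group $M\times\{0\}$. Their blocks are exactly the blocks that meet $M\times\{0\}$. Delete these blocks and these four points, and inflate what remains by 14.

Now add $d$ new special points, where $d\in\{2,5,\dots,56\}$. On the inflated main points of each deleted subdesign, together with the new points, put a design of type $14^9d^1$ (Theorem B). This gives type
$$(14v)^9\,(56(v-1)+d)^1 .$$
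It covers all admissible $m\ge170$ for $g=56$, which finishes that case. For $g=70$ it covers all admissible $m\ge226$.

For $g=70$ and $m<64$, use Proposition 4(iv).

For $g=70$ and $64\le m\le256$, we use a weighting construction of Forbes [8]. In a TD$(10,32)$, choose a point $z$ of the last group and a block $T$ through $z$. Assign weights as follows.

* In the first nine groups, the points of $T$ have weight 8 and all other points have weight 2.
* The point $z$ has weight $d\in\{2,5,8\}$.
* Every other point of the last group has weight 2 or 8.

Replace each point by as many points as its weight. Replace each block by a design of the corresponding type, which is one of $8^9d^1$, $2^9d^1$, $2^{10}$, $2^98^1$ and $2^88^2$. These exist by Theorem A and (F4). The main groups have size 70, and the special group can have any size in $\{64,67,\dots,256\}$.

### 6.6. The case $u=6$

Here $g=2n$ with $n\ge35$, $3\nmid n$ and $n\ne38,46$. A TD$(7,n)$ exists by (F2). So Proposition 10 covers all admissible $m$ with $g+6\le m\le5g/2$.

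Write $n=3kt+x$ as in Lemma 8, or with $(k,t,x)=(1,9,8)$ if $n=35$. Apply Lemma 7 with $a=b=2$ and $h=6k$. By Lemma 5 with $v=3k+1$, each $d_i$ with $i\ge1$ may be $0$ or $h$. By (IH) and (F1), designs of types $h^6d^1$ and $(h+2)^6(d+2)^1$ exist for all $d\in\{0,3,\dots,h+3\}$, so $d_0$ may be any of these values. We obtain every admissible $m$ with
$$2x\le m\le ht+3+2x=g+3 .$$

Finally, suppose $m<2x$. Then $m\le19$, so in Proposition 4 we have $y\le19/10<17/8\le(n-18)/8$, and part (i) applies.

This exhausts the cases left by Theorem A, and Theorem 1 is proved. ∎
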